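# The operator content of periodic dimer models

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Known results.** Hongler, Kytölä and Viklund [HKV] used discrete contour integrals to construct Virasoro representations on the local fields of the discrete Gaussian free field (DGFF) and of the Ising model. Adame-Carrillo [A, Theorem 5.2] constructed one of central charge −2 for the fermions of the square-lattice double-dimer model, without identifying the representation.

Adame-Carrillo, Behzad and Kytölä [ABK] identified the representation for the DGFF and proved convergence of all its correlations. They named the fermions of [A] as a candidate for such a theorem. Adame-Carrillo and Ruszel [AR] then treated the fermionic DGFF, a different model, and obtained a logarithmic Fock space. All these results concern ℤ², and the two identifications concern polynomials in a free field.

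For functions of the dimer configuration itself, Kenyon [K] found the scaling limit of edge correlations, and Boutillier [B] found the Gaussian fluctuations of pattern densities. Physicists describe dimers both with $c=1$ and with $c=-2$; see [MRR].

**What is new.**

1. We construct two commuting lattice Virasoro actions on every periodic weighted bipartite planar graph in a generic liquid phase, and identify the representation (Theorem 1). On ℤ² this determines the representation of [A] (Theorem 4).
2. We find the scaling limits of all correlations of local fields (Theorem 2).
3. We classify all functions of finitely many dimers by scaling dimension. Every neutral field of the conformal field theory is the leading term of such a function (Theorem 3).
4. The operators of [A] do not preserve the functions of finitely many dimers (Theorem 4). This is why Theorem 3 is about leading terms.

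The contour integrals follow [HKV, A], and the reduction to linear fields by Wick ordering follows [ABK]. Lemma 4 refines the Fourier asymptotics of [KOS].

## 2. Setting and results

### The model

Let $\Gamma$ be a connected simple bipartite planar graph with positive edge weights. It is periodic under a rank-two lattice $\Lambda$ of colour-preserving translations $T_\lambda$. The quotient is finite, with equally many white ($\circ$) and black ($\bullet$) vertices.

Let $K(w,b)$ be a periodic Kasteleyn matrix. We take $K$ real, except on the uniform lattice $\mathbb Z^2\subset\mathbb C$. There we follow [A]: $K(w,b)=b-w$ on edges, $0$ is white, and $\Lambda$ is the set of white vertices. For $w,b$ in a fundamental domain put
$$\hat K(k)_{w,b}=\sum_{\lambda}K(w,b+\lambda)e^{ik\cdot\lambda},\qquad P=\det\hat K .$$
We assume throughout:

**(L)** $P$ has exactly two zeros $k_\pm$ on the real torus, and $dP:\mathbb R^2\to\mathbb C$ is invertible at both.

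By [KOS], this covers the liquid phase, apart from the finitely many magnetic fields that give a real node. It includes uniform domino and lozenge tilings.

For real $K$ we have $P(-k)=\overline{P(k)}$, so (L) forces $k_-=-k_+$. We can therefore identify the plane linearly with $\mathbb C$ so that $dP(k_\pm)(q)$ is a multiple of $q_1\pm iq_2$. On $\mathbb Z^2$ the usual coordinates work, with $k_+=0$ and $k_-=(0,\pi)$.

We use two facts from [KOS, §§4–5].

* Put $K^{-1}(b+\lambda,w)=\int \hat K(k)^{-1}_{b,w}e^{ik\cdot\lambda}dk$, with normalised Haar measure. There is a Gibbs measure $\mu$ under which distinct edges $w_jb_j$ are all present with probability $\prod_jK(w_j,b_j)\det[K^{-1}(b_i,w_j)]$.
* The curve $P=0$ is Harnack. In particular, its amoeba has area $\pi^2$ times the area of the Newton polygon of $P$.

### Lattice fields

Define an antisymmetric operator $D$ by $D(w,b)=K(w,b)=-D(b,w)$. Let $E$ be the space of finitely supported functions on the vertices, and write $(u,f)=\sum_xu(x)f(x)$. A *field* is an element of the exterior algebra $\bigwedge E$. We write $\phi(u)=\sum_x u(x)\phi(x)$ for its generators.

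A *covariance* is an antisymmetric kernel $C'(x,y)$, also viewed as a bilinear form on $E$. It defines
$$\langle\phi(u_1)\cdots\phi(u_n)\rangle_{C'}=\operatorname{Pf}[C'(u_i,u_j)].$$
It is *regular on* a set $S$ if $C'(Dv,u)=(v,u)$ whenever $\operatorname{supp}v\subset S$.

Let $C$ be the covariance with $C(w,b)=K^{-1}(b,w)$ that vanishes on pairs of equal colour. It is regular everywhere, so $D\,C(u,\cdot)=u$. The inverse Kasteleyn matrix of a finite tileable domain without holes, extended by zero, gives in the same way a covariance that is regular on that domain.

A field $F$ is *null* if there is a finite set $S$ such that $\langle FG\rangle_{C'}=0$ for every $C'$ regular on $S$ and every field $G$ supported outside $S$. Let $\mathcal F$ be the space of fields modulo null fields.

If $Df$ has finite support, define the *contour integral*
$$\Psi[f]F=Q_S(f)F,\qquad Q_S(f)=\sum_{x\in S,\ y\notin S}D(x,y)\big(\phi(x)f(y)+f(x)\phi(y)\big),$$
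where $S$ is finite and contains the supports of $F$ and $Df$. We show in §4 that this is well defined on $\mathcal F$.

### The Fock space

A *flavour* $a$ is a pair in $\{\circ,\bullet\}\times\{+,-\}$. The flavour $a^*$ has the other colour and the same sign. Write $z_a=z$ for sign $+$ and $z_a=\bar z$ for sign $-$, and $\partial_a=\partial/\partial z_a$.

Put $\omega_{\bullet\pm}(\lambda)=e^{ik_\pm\cdot\lambda}$ and $\omega_{\circ\pm}=\overline{\omega_{\bullet\pm}}$. Up to a scalar, there is a unique nonzero function $e^a$, supported on the colour of $a$, with $De^a=0$ and $e^a(x+\lambda)=\omega_a(\lambda)e^a(x)$. We normalise these functions in Lemma 4.

Let $\mathcal H$ be the exterior algebra on symbols $u^a_n$, $n\ge0$. Give $u^a_n$ the *dimension* $n+\frac12$, and let $\mathcal H_d$ be the part of dimension $d$. Let $\omega(\lambda)$ be the automorphism that multiplies $u^a_n$ by $\omega_a(\lambda)$. For $n\geq0$ set
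$$\psi^a_{-n-1}=u^a_n\wedge,\qquad \psi^a_n=\partial/\partial u^{a^*}_n .$$
Then $\{\psi^a_m,\psi^b_n\}=\delta_{b,a^*}\delta_{m+n,-1}$. With $\eta_n=\psi^{\circ+}_n$, $\xi_n=\psi^{\bullet+}_{n-1}$ and $\nu\in\mathbb C$, put
$$L^\nu_n=\sum_k\big(k-n+(1-\nu)(n+1)\big):\!\xi_{n-k}\eta_k\!:\,. \tag{1}$$
Define $\bar L_n^\nu$ in the same way from the flavours of sign $-$.

The following facts about charged free fermions are standard [Kac, §5.1]. The operators (1) give two commuting Virasoro representations of central charge $-2(6\nu^2-6\nu+1)$. This is $-2$ for $\nu=1$ and $1$ for $\nu=\frac12$. Moreover
$$\mathcal H=\bigoplus_{m,m'\in\mathbb Z}M_m\otimes\bar M_{m'},\qquad \operatorname{tr}_{M_m}q^{L_0^1}=\frac{q^{m(m+1)/2}}{\prod_{j\ge1}(1-q^j)}. \tag{2}$$
Here $M_m$ is the Fock module spanned by the monomials in symbols of sign $+$ with $m$ more white than black symbols, and $\bar M_{m'}$ is its analogue for sign $-$.

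The *neutral sector* $\mathcal H^0$ is the part with $m'=-m$. On it, $L^\nu_0+\bar L^\nu_0$ is the dimension, for every $\nu$.

### Results

**Theorem 1.** There are functions $f^a_n$, $n\in\mathbb Z$, with $Df^a_n$ finitely supported and
$$f^a_n(x)=-e^{a^*}(x)\,x_a^n+O(|x|^{n-1}),$$
and an isomorphism $W:\mathcal F\to\mathcal H$ with $W1=1$ that turns $\Psi[f^a_n]$ into $\psi^a_n$. Thus the quadratic expressions (1) in lattice contour integrals give two commuting Virasoro actions on $\mathcal F$, and the representation is (2).

The *leading term* of $F$ is the nonzero component of $WF$ of lowest dimension. The map $W$ depends on a choice of basis in Lemma 3, but leading terms do not.

Let $\Omega\subset\mathbb C$ be open. We say that covariances $C_\varepsilon$ *converge in $\Omega$* as $\varepsilon\to0$ if two conditions hold.

* For each compact $Z\subset\Omega$, $C_\varepsilon$ is regular on $\{x:\varepsilon x\in Z\}$ for small $\varepsilon$.
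* Locally uniformly in $(\varepsilon x,\varepsilon y)\in\Omega^2$,
$$\varepsilon^{-1}(C_\varepsilon-C)(x,y)=\sum_{a,b}e^a(x)e^b(y)R^{ab}(\varepsilon x,\varepsilon y)+o(1), \tag{3}$$
where $R^{ab}(z,z')$ is holomorphic in $(z_a,z'_b)$.

For $v_j\in\mathcal H$, the free-fermion correlation $\langle v_1(z_1)\cdots v_r(z_r)\rangle_\Omega$ is the signed sum over perfect pairings of the symbols in the $v_j$. A pair consisting of $u^a_m$ from $v_j$ and $u^b_n$ from $v_l$ has weight
$$\frac{\partial_a^m\,\partial_b'^{\,n}}{m!\,n!}\left[\frac{1_{j\ne l}\,\delta_{b,a^*}}{z_a-z'_a}+R^{ab}(z,z')\right]_{(z,z')=(z_j,z_l)} .$$

**Theorem 2.** Let $C_\varepsilon$ converge in $\Omega$. Let $F_j$ have leading term $v_j\in\mathcal H_{d_j}$. Let $\lambda_j\in\Lambda$ satisfy $\varepsilon\lambda_j\to z_j$, with distinct $z_j\in\Omega$. Then
$$\varepsilon^{-\sum d_j}\Big\langle\prod_jT_{\lambda_j}F_j\Big\rangle_{C_\varepsilon}=\Big\langle\prod_j\big(\omega(\lambda_j)v_j\big)(z_j)\Big\rangle_\Omega+o(1).$$
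The hypothesis holds on every $\Gamma$ for $C_\varepsilon=C$ and $\Omega=\mathbb C$. On $\mathbb Z^2$ it also holds for the Temperleyan approximations of a smooth Jordan domain used in [K].

For other bounded domains, (3) remains a hypothesis.

An *observable* is a function of finitely many edge indicators $1_e$. Write it as a multilinear polynomial, and regard it as a field by substituting $K(w,b)\phi(w)\phi(b)$ for $1_{wb}$. Then $\mathbb E_\mu[A]=\langle A\rangle_C$. Products of observables on disjoint edge sets correspond to products of fields.

Scaling dimension has a purely probabilistic definition. For real $d\ge0$, let $\mathcal O_{\ge d}$ be the space of observables $A$ such that
$$\mathbb E_\mu\Big[A\prod_{j=1}^r\big(1_{e_j+\lambda_j}-\mu(e_j)\big)\Big]=O(\varepsilon^{d+r}) \tag{4}$$
for all $r\ge0$, all edges $e_j$, and all $\lambda_j$ with $\varepsilon\lambda_j$ converging to distinct nonzero points.

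**Theorem 3.**

(a) $A\in\mathcal O_{\ge d}$ if and only if $WA$ has no component of dimension less than $d$. In particular, scaling dimensions are integers, and an observable that lies in every $\mathcal O_{\ge d}$ is null.

(b) For integers $d\ge 0$, the leading term gives an isomorphism $\mathcal O_{\ge d}/\mathcal O_{\ge d+1}\cong\mathcal H^0_d$. Hence $\bigoplus_d\mathcal O_{\ge d}/\mathcal O_{\ge d+1}$ is the representation $\bigoplus_mM_m\otimes\bar M_{-m}$ of two Virasoro algebras, and
$$\sum_{d\ge0}\dim(\mathcal O_{\ge d}/\mathcal O_{\ge d+1})\,q^d=\frac{\sum_{m\in\mathbb Z}q^{m^2}}{\prod_{j\ge1}(1-q^j)^2}=1+4q+9q^2+20q^3+42q^4+\cdots$$
for every graph and all weights satisfying (L).

For example, the stress tensors with $c=1$ and with $c=-2$ are both scaling limits of polynomials in finitely many edge indicators.

**Theorem 4.** Let $\Gamma=\mathbb Z^2$.

(a) The space of local fields of [A] is the even part of $\mathcal F$. For a suitable basis in Lemma 3, the operators $\mathbf L_n$ of [A] are the $L^1_n$. The representation of [A] is therefore the part of (2) with $m+m'$ even. In particular, $\mathbf L_0$ is diagonalisable.

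(b) The field $\mathbf L_{-2}1$ is not equal to any observable modulo null fields.

## 3. Linear fields

**Lemma 1.** The Laurent polynomial $P$ is irreducible.

*Proof.* By (L), its Newton polygon $\Delta$ is two-dimensional. Suppose $P=P_1P_2$ with neither factor a monomial. Then $\Delta=\Delta_1+\Delta_2$, and the mixed area of $\Delta_1,\Delta_2$ is positive. So $|\Delta|>|\Delta_1|+|\Delta_2|$.

By [PR], the amoeba of a Laurent polynomial has area at most $\pi^2$ times that of its Newton polygon. The amoeba of $P$ is the union of those of $P_1$ and $P_2$, so its area is less than $\pi^2|\Delta|$. This contradicts the Harnack property. ∎

Near $k_+$, write $k=k_++q$ and define complex coordinates $(s,s')$ by $iq\cdot\lambda=s\lambda+s'\bar\lambda$. Near $k_-$, do the same with $\lambda$ and $\bar\lambda$ exchanged. Real $q$ corresponds to $s'=-\bar s$. In both cases
$$P=(\text{analytic unit})\cdot(s'-\gamma(s)),\qquad\gamma(s)=O(s^2).$$
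Since $dP\ne0$, the matrix $\hat K$ has corank one on this piece of the curve $P=0$.

Choose an analytic right kernel vector at $s=t$ and an analytic left kernel vector at $s=-t$, and extend them quasi-periodically. This gives functions $e^a_t$, analytic for small $t$, with
$$e^a_0=e^a,\qquad De^a_t=0,\qquad e^a_t(x+\lambda)=\omega_a(\lambda)\,e^{t\lambda_a+O(t^2)\overline{\lambda_a}}\,e^a_t(x). \tag{5}$$
On the curve, $\operatorname{adj}\hat K$ is an analytic unit times the tensor product of the right and left kernel vectors.

**Lemma 2.** Let $U$ have countable dimension and a filtration $U=U_0\supset U_1\supset\cdots$ with zero intersection. Then $U$ has a basis whose leading terms form a basis of $\bigoplus_n U_n/U_{n+1}$.

*Proof.* Go through a spanning sequence, skipping vectors in the span of those already chosen. While the leading term of the new vector is a combination of earlier leading terms, subtract the corresponding combination of earlier vectors. Each subtraction raises the order. Orders of nonzero vectors are bounded on a finite-dimensional subspace, so this process stops.

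We obtain a basis with independent leading terms. The leading term of any vector is then a combination of these. ∎

Put $V=E/DE$. Its dual is the space of all functions $p$ with $Dp=0$.

**Lemma 3.** There are $u^a_n\in E$, supported on the colour of $a$, whose classes form a basis of $V$ and which satisfy
$$(u^a_n,e^b_t)=\delta_{ab}\,t^n/n!+O(t^{n+1}). \tag{6}$$

*Proof.* We treat the black part of $V$; the white part is symmetric. Filter it by the common order of vanishing of the two series $(v,e^{\bullet\pm}_t)$.

Suppose $(v,e_t^{\bullet+})\equiv0$, and put $\hat v_b=\sum_\lambda v(b+\lambda)e^{ik\cdot\lambda}$. Then $\hat v^T\operatorname{adj}\hat K$ vanishes on a piece of the curve. By Lemma 1 it equals $P\,g^T$ for a vector $g$ of Laurent polynomials. Multiplying by $\hat K$ gives $\hat v^T=g^T\hat K$, that is, $v\in DE$. So the filtration has zero intersection.

Next, the two series give a surjection onto $(\mathbb C[t]/t^n)^2$ for each $n$. To see this, choose $\lambda$ with $\omega_{\bullet+}(\lambda)\ne\omega_{\bullet-}(\lambda)$. By (5), $T_\lambda$ multiplies the series of flavour $a$ by $\omega_a(\lambda)(1+\lambda_at+\cdots)$. By Hermite interpolation, polynomials in $T_\lambda$ realise every pair of multipliers modulo $t^n$. Since $e^a\neq0$, each series is a unit for some $v$. Surjectivity follows.

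Now apply Lemma 2, and change basis within each order to obtain (6). ∎

We identify $\bigwedge V$ with $\mathcal H$ through this basis. Two such bases differ by terms of higher order, so leading terms do not depend on the choice. By (5), $T_\lambda$ acts on leading terms as $\omega(\lambda)$.

Let $p^a_n$ be the functions dual to the basis. By (6), $\partial_t^ne^a_t|_{t=0}$ equals $p^a_n$ plus a combination of the $p^b_m$ with $m<n$. By induction,
$$p^a_0=e^a,\qquad p^a_n(x)=e^a(x)x_a^n+O\big((1+|x|)^{n-1}\big). \tag{7}$$
In $V$ we have the finite expansion $1_x=\sum_{a,n}p^a_n(x)u^a_n$.

**Lemma 4.** The $e^a$ can be normalised so that, as $|\lambda-\lambda'|\to\infty$,
$$C(T_\lambda u^a_m,T_{\lambda'}u^b_n)=\omega_a(\lambda)\omega_b(\lambda')\,\frac{\partial_a^m\partial_b'^{\,n}}{m!\,n!}\,\frac{\delta_{b,a^*}}{\lambda_a-\lambda'_a}+O\big(|\lambda-\lambda'|^{-m-n-2}\big).$$

*Proof.* By antisymmetry and periodicity we may take $u=u^a_m$ white, $v=u^b_n$ black and $\lambda=0$. With $\hat u_w=\sum_\lambda u(w+\lambda)e^{-ik\cdot\lambda}$, the left side is
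$$\int e^{ik\cdot\lambda'}\ \frac{\hat v^T\operatorname{adj}\hat K\,\hat u}{P}\,dk .$$
Smooth parts of the fraction contribute rapidly decreasing terms. Near $k_\sigma$, the fraction is an analytic function plus $h(s)/(s'-\gamma(s))$, where
$$h(s)=c_\sigma(s)\,(u,e^{\circ\sigma}_{-s})\,(v,e^{\bullet\sigma}_s).$$
Here $c_\sigma$ is a unit that does not depend on $u,v$.

Put $r=m+n$. By (6), $h=h_rs^r+O(s^{r+1})$. We have $h_r=c_\sigma(0)(-1)^m/(m!\,n!)$ if $a$ and $b$ both have sign $\sigma$, and $h_r=0$ otherwise.

For real $q$, the derivatives of order $j$ of $h/(s'-\gamma)-h_rs^r/s'$ are $O(|s|^{r-j})$. Use a smooth dyadic partition and integrate by parts. The contribution of this difference is at most a constant times
$$\sum_{l\ge0}2^{-l(r+2)}\min\big(1,(2^{-l}|\lambda'|)^{-r-3}\big)=O(|\lambda'|^{-r-2}).$$

The Fourier transform of $1/s'$ is a nonzero multiple of the Cauchy kernel: $1/\lambda'$ at $k_+$, and $1/\bar\lambda'$ at $k_-$. Multiplication by $s^r$ differentiates it $r$ times. A smooth cutoff equal to $1$ near $s=0$ changes the result by a rapidly decreasing term.

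This proves the formula up to one nonzero constant for each $\sigma$, independent of $m,n$. Rescaling $e^{\circ\sigma}_t$ makes that constant $1$. ∎

Write $1_y$ as a translate of the indicator of a vertex in the fundamental domain, and expand that indicator in the basis. By regularity, the term in $DE$ contributes nothing at large distance. Lemma 4 gives
$$C(u^a_n,1_y)=-e^{a^*}(y)\,y_a^{-n-1}+O(|y|^{-n-2}). \tag{8}$$

## 4. Proof of Theorem 1

Define a linear map $N$ on fields as follows. For a product $\phi(u_1)\cdots\phi(u_n)$, sum over all partial pairings of its factors, with the usual signs. Replace each pair by $C(u_i,u_j)$, and keep the unpaired factors.

The map $N$ is the identity plus terms that lower the degree, so it is invertible. Both $N$ and $N^{-1}$ commute with translations and do not enlarge supports. Let $\iota_f$ be the odd derivation with $\iota_f\phi(x)=f(x)$. Sorting pairings gives three rules.

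* **(W1)** $N(\phi(u)F)=\phi(u)NF+\iota_{C(u,\cdot)}NF$.
* **(W2)** $N(F_1\cdots F_r)$ is the sum over partial pairings of the factors of $NF_1\cdots NF_r$ in which every pair joins different $NF_j$ and has weight $C$.
* **(W3)** $\langle F_1\cdots F_r\rangle_{C'}$ is the sum over perfect pairings of the factors of $NF_1\cdots NF_r$. Pairs inside one $NF_j$ have weight $C'-C$, and all other pairs have weight $C'$.

For (W3), write $C'=C+(C'-C)$ on the pairs inside each $F_j$.

Let $W$ be $N$ followed by the projection $\bigwedge E\to\bigwedge V=\mathcal H$. It is surjective. We show that its kernel is the space of null fields.

Suppose $WF=0$. Then $NF$ is a finite sum of products, each containing a factor $\phi(Dv)$. Let $S$ contain the supports of these $v$. If $C'$ is regular on $S$, then $(C'-C)(Dv,\cdot)=0$, and $C'(Dv,u)=0$ for $u$ supported outside $S$. By (W3), $F$ is null.

Conversely, assume only that
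$$\langle FG\rangle_C=0\quad\text{for all $G$ supported outside some finite set }S. \tag{9}$$
Choose a finite-dimensional $U\subset E$ with $NF\in\bigwedge U$. For $y\notin S$ let $\ell_y=C(\cdot,1_y)|_U$, and let $U'$ be the common kernel of the $\ell_y$.

Take $G=N^{-1}(\phi(y_1)\cdots\phi(y_m))$ in (9). By (W3), $\ell_{y_1}\wedge\dots\wedge\ell_{y_m}$ kills the degree $m$ part of $NF$. The $\ell_y$ span $(U/U')^*$, so $NF$ maps to zero in $\bigwedge(U/U')$.

If $u\in U'$, then $C(u,\cdot)$ has finite support, so $u=D\,C(u,\cdot)\in DE$. Hence $WF=0$. Thus $W$ induces an isomorphism $\mathcal F\to\mathcal H$, and nullity is equivalent to (9).

We now compute the contour integrals. Cancelling the terms with both ends in $S$ gives
$$Q_S(f)=\phi\big(1_SDf-D(1_Sf)\big). \tag{10}$$
Put $h=C(Df,\cdot)-f$. Then $Dh=0$, so $\iota_h$ acts on $\bigwedge V$. Since $C(D(1_Sf),\cdot)=1_Sf$ and $S$ contains the supports of $F$ and $Df$, rule (W1) gives
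$$W(Q_S(f)F)=[Df]\wedge WF+\iota_hWF .$$
So $\Psi[f]$ is well defined on $\mathcal F$ and does not depend on $S$.

For $n\ge0$ set
$$f^a_n=-p^{a^*}_n,\qquad f^a_{-n-1}=C(u^a_n,\cdot). \tag{11}$$
In the first case $Df=0$ and $h=p^{a^*}_n$. In the second, $Df=u^a_n$ and $h=0$. So $\Psi[f^a_n]$ becomes $\psi^a_n$ for all $n\in\mathbb Z$. The asymptotics of $f_n^a$ are (7) and (8). ∎

## 5. Proof of Theorem 2

**Lemma 5.** Suppose that, on each compact set of values of $\varepsilon x\in\Omega$, we have $Dh_\varepsilon=0$ for small $\varepsilon$ and
$$h_\varepsilon(x)=\sum_be^b(x)R^b(\varepsilon x)+o(1)$$
uniformly, with $R^b$ holomorphic in $z_b$. Then, locally uniformly in $\varepsilon\lambda\in\Omega$,
$$\varepsilon^{-n}(T_\lambda u^a_n,h_\varepsilon)=\omega_a(\lambda)\,\partial_a^nR^a(\varepsilon\lambda)/n!+o(1).$$
The conclusion is uniform over families for which the hypotheses are uniform and the $R^b$ are locally uniformly bounded.

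*Proof.* We first prove a Cauchy estimate. Let $Dg=0$ on the ball $B(\lambda,2r)$, with $r$ large. Put $u=T_\lambda u^a_n$, $f=C(u,\cdot)$ and $S=B(\lambda,r)$. Then
$$(u,g)=\big(1_SDf-D(1_Sf),\,g\big).$$
By (10), this is a sum over $O(r)$ boundary edges. By (8), $f=O(r^{-n-1})$ there. Hence
$$|(u,g)|\le O(r^{-n})\sup_{B(\lambda,2r)}|g| .$$

Fix a small $\varrho>0$. Apply the estimate with $r=\varrho/\varepsilon$ to
$$g=h_\varepsilon-\sum_b\sum_{m\le n}\omega_b(\lambda)\,\varepsilon^m\frac{\partial_b^mR^b(\varepsilon\lambda)}{m!}\,T_\lambda p^b_m .$$
By (7) and Taylor's theorem, $|g|\le O(\varrho^{n+1})+o(1)$ on the ball. So $\varepsilon^{-n}(u,g)=O(\varrho)+o(1)$. Use $(u^a_n,p^b_m)=\delta_{ab}\delta_{nm}$, let $\varepsilon\to0$, and then let $\varrho\to0$. ∎

Apply Lemma 5 to (3), first in $x$ uniformly in $y$, and then in $y$. This gives
$$(C_\varepsilon-C)(T_\lambda u^a_m,T_{\lambda'}u^b_n)=\varepsilon^{m+n+1}\Big(\omega_a(\lambda)\omega_b(\lambda')\frac{\partial_a^m\partial_b'^{\,n}}{m!\,n!}R^{ab}(\varepsilon\lambda,\varepsilon\lambda')+o(1)\Big),$$
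including when $\lambda=\lambda'$.

Write each $NF_j$ as the polynomial $WF_j$ in the $\phi(u^a_n)$, plus terms containing a factor $\phi(Dv)$. Expand the correlation by (W3). As in §4, the terms containing $\phi(Dv)$ vanish for small $\varepsilon$.

By the last display and Lemma 4, each remaining pair carries $\varepsilon$ to the sum of the dimensions of its two symbols. Its coefficient is the continuum weight times the phases, up to $o(1)$. The sum is finite. After division by $\varepsilon^{\sum d_j}$ only the leading terms $v_j$ survive, which proves the formula.

It remains to check the hypothesis for Temperleyan domains. By [K, Theorem 13], $\varepsilon^{-1}(C_\varepsilon-C)(x,y)$ converges locally uniformly on $\Omega^2$ to a continuous function when the classes of $x,y$ modulo $2\mathbb Z^2$ are fixed.

On $\mathbb Z^2$ the $e^a$ are multiples of $1_c$ and $(-1)^{\operatorname{Im}x}1_c$, where $1_c$ is the indicator of a colour. They form a basis of the $2\mathbb Z^2$-periodic functions. So (3) holds with continuous $R^{ab}$.

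Finally, sum the equation $D(C_\varepsilon-C)=0$ by parts against $e^{a^*}(x)g(\varepsilon x)$, with $g$ a smooth test function. In the limit this gives the weak Cauchy–Riemann equation for $R^{ab}$ in $z_a$. The second variable is treated in the same way, and Weyl's lemma gives holomorphy. ∎

## 6. Proof of Theorem 3

We find two observables of dimension one whose continuum modes act irreducibly on $\mathcal H^0$. We then transfer this irreducibility to the lattice.

**Step 1: two observables.** By Jacobi's formula, $dP(k_+)$ is a linear combination of the numbers $e^{\circ+}(w)e^{\bullet+}(b)$ over edges $wb$. So one of these numbers is nonzero. For real $K$, the function $e^{c-}$ is a multiple of $\overline{e^{c+}}$. On $\mathbb Z^2$, no $e^a$ vanishes on its colour. In both cases there is an edge $wb$ for which all four numbers
$$\beta_{\sigma\sigma'}=K(w,b)\,e^{\circ\sigma}(w)\,e^{\bullet\sigma'}(b)$$
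are nonzero.

Put $v_{\sigma\sigma'}=u^{\circ\sigma}_0u^{\bullet\sigma'}_0$. The observable $A_0=1_{wb}-\mu(wb)$ has leading term $\sum\beta_{\sigma\sigma'}v_{\sigma\sigma'}$.

Let $\theta(\lambda)=e^{i(k_--k_+)\cdot\lambda}$. Then $\omega(\lambda)$ fixes $v_{++}$ and $v_{--}$. It multiplies $v_{+-}$ by $\theta(\lambda)$ and $v_{-+}$ by $\overline{\theta(\lambda)}$. Fix $\lambda$ with $\theta(\lambda)\ne1$, and set
$$A'=(T_\lambda+T_{-\lambda}-2\operatorname{Re}\theta(\lambda))A_0,\qquad A''=(T_\lambda-1)A_0 .$$
The leading term $v'$ of $A'$ is a combination of $v_{++}$ and $v_{--}$. The leading term $v''$ of $A''$ is a combination of $v_{+-}$ and $v_{-+}$. All four coefficients are nonzero.

**Step 2: irreducibility.** Define formal series in $z$ and $\bar z$ by
$$\psi^a(z)=\sum_n\psi^a_nz_a^{-n-1},\qquad Y(v_{\sigma\sigma'},z)=\;:\!\psi^{\circ\sigma}(z)\psi^{\bullet\sigma'}(z)\!:\,,$$
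and extend $Y$ linearly. We claim that the coefficients of $Y(v',z)$ and $Y(v'',z)$ act irreducibly on $\mathcal H^0$. Let $U\ne0$ be an invariant subspace.

The coefficient of $z^{-1}\bar z^0$ in $Y(v',z)$ is a nonzero multiple of the operator that equals $m$ on $M_m\otimes\bar M_{-m}$. So $U$ is graded by this charge.

Each coefficient of $Y(v'',z)$ is a combination of $\psi^{\circ+}_j\psi^{\bullet-}_n$ and $\psi^{\circ-}_n\psi^{\bullet+}_j$ with nonzero scalars. These two operators change the charge by $+1$ and $-1$ respectively. So each of them preserves $U$.

For fixed $v$ and large $l$,
$$\psi^{\circ\sigma}_j\psi^{\bullet\sigma}_nv=\big(\psi^{\circ\sigma}_j\psi^{\bullet,-\sigma}_l\big)\big(\psi^{\circ,-\sigma}_{-l-1}\psi^{\bullet\sigma}_n\big)v .$$
Thus every product of one white and one black mode preserves $U$. By the anticommutation relations, so does every word with equally many white and black modes.

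Take $0\neq v\in U$, and annihilate all symbols of a longest monomial of $v$. This gives $1\in U$. Creation operators then give every neutral monomial, which proves the claim.

**Step 3: transfer to the lattice.** Consider the following data:

* a linear functional $\Phi$ on $\mathcal H^0$ that vanishes in dimensions above $d$ and whose component $\Phi_d$ in dimension $d$ is nonzero;
* an observable $A$ with leading term $v\ne0$ of dimension $d_0$.

We claim that there are $r\ge0$, observables $A_j\in\{A',A''\}$, and $\lambda_j$ with $\varepsilon\lambda_j$ converging to distinct nonzero points, such that
$$\lim_{\varepsilon\to0}\ \varepsilon^{d-d_0-r}\,\Phi\big(W(T_{\lambda_1}A_1\cdots T_{\lambda_r}A_r\,A)\big)\ne0. \tag{12}$$

By Step 2, there are $v_j\in\{v',v''\}$ for which the formal series
$$\Phi_d\big(Y(v_1,z_1)\cdots Y(v_r,z_r)v\big) \tag{13}$$
is nonzero. By Wick's theorem for the modes, (13) is a finite signed sum formed by three operations.

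* Contract $\psi^a(z)$ with $\psi^{a^*}(z')$ at another point. This gives $(z_a-z'_a)^{-1}$.
* Contract $\psi^a(z)$ with a symbol $u^{a^*}_n$ of $v$. This gives $z_a^{-n-1}$.
* Replace each remaining $\psi^a(z)$ by $\sum_{n\ge0}z_a^nu^a_n$, and apply $\Phi_d$.

So (13) is the expansion of a nonzero rational function $\mathcal R$ of the $2r$ variables $z_j,\bar z_j$. Such a function does not vanish identically on the set where $\bar z_j$ is the conjugate of $z_j$. Choose distinct nonzero $z_j$ with $\mathcal R\ne0$.

By compactness of the circle, for each $\varrho>0$ finitely many translates of $\{\lambda:|\theta(\lambda)-1|<\varrho\}$ cover $\Lambda$. We can therefore choose $\lambda_j$ with $\varepsilon\lambda_j\to z_j$ and $\theta(\lambda_j)\to1$. Let $A_j\in\{A',A''\}$ have leading term $v_j$.

Expand the left side of (12) by (W2). Terms with a factor from $DE$ vanish, since that factor is zero in $V$ and has zero contraction with distant factors. The other contractions are given by Lemma 4.

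An unpaired factor $T_{\lambda_j}u^a_m$ is expanded in the basis of $V$. Apply Lemma 5 to $h_\varepsilon=\varepsilon^np^b_n$, using (7). It shows that the coefficient of $u^b_n$ is
$$(T_{\lambda_j}u^a_m,p^b_n)=\varepsilon^{m-n}\Big(\delta_{ab}\,\omega_a(\lambda_j)\binom nm(z_j)_a^{\,n-m}+o(1)\Big).$$
Only $n\le d$ matters, so the number of terms is bounded.

Each term thus carries the power $\varepsilon^{d_{\rm in}-d_{\rm out}}$. Here $d_{\rm in}\ge d_0+r$ is the total dimension of the monomials chosen from $WA$ and the $WA_j$, and $d_{\rm out}\le d$ is the dimension of the monomial to which $\Phi$ is applied.

Only the terms with equality in both bounds survive in (12). In those terms the total phase at each point tends to $1$, and the three operations above are reproduced exactly. So the limit is $\mathcal R\neq0$, which proves (12).

**Step 4: proof of (a).** If $WA$ has no component of dimension less than $d$, then (4) follows from Theorem 2 with $C_\varepsilon=C$. When $WA=0$ it follows from nullity.

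Conversely, suppose the leading term of $A$ has dimension $d_0<d$. Let $\Phi$ be the constant term, so that $\Phi(WF)=\langle F\rangle_C$. By (12), some correlation $\mathbb E_\mu[A\prod_j T_{\lambda_j}A_j]$ has exact order $\varepsilon^{d_0+r}$. Each $A_j$ is a linear combination of centred edge indicators, so (4) fails. The remaining assertions follow because $WA\in\mathcal H^0$, where all dimensions are integers.

**Step 5: proof of (b).** Take $A=1$ in (12). It shows that no nonzero functional on the finite-dimensional space $\bigoplus_{j\le d}\mathcal H^0_j$ kills the truncations of the images under $W$ of all observables. So these truncations fill that space.

In particular, every nonzero $v\in\mathcal H^0_d$ is the leading term of an observable. Together with (a), this gives the isomorphism. The generating function follows from (2) with $m'=-m$. ∎

## 7. Proof of Theorem 4

We fix two conventions in reading [A]. We take its "rad $F$" to be the radius of nullity. We normalise $\partial f(x)=\frac14\sum_{e^4=1}\bar e\,f(x+e)$, as required by the identity $\partial z^{[n]}=nz^{[n-1]}$ used there. The operator $\bar\partial$ of [A] is our $D$.

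### Part (a)

**The space.** The field polynomials of [A] map onto the even part of $\bigwedge E$. By [A, §2], their expectations in a finite domain are those of its Kasteleyn covariance. Evaluation at a point of either colour is translation, and $D$ commutes with all translations of $\mathbb Z^2$. So a null field in our sense is null in the sense of [A].

Conversely, a null field of [A] satisfies (9). To see this, pass to the limit along growing Temperleyan domains, whose covariances tend to $C$ by (3). So the two quotients agree.

**The monomials.** Let
$$\rho=\tfrac12 1_{\{0\}}+\tfrac14 1_{\{\pm1,\pm i\}}+\tfrac18 1_{\{\pm1\pm i\}}.$$
The monomials of [HKV] and [A, §4] have the following properties.

* $z^{[0]}=1$, $\partial z^{[n]}=nz^{[n-1]}$ and $Dz^{[-1]}=2\pi\rho$.
* For $n\geq0$ we have $Dz^{[n]}=0$. For $n<0$ the function $z^{[n]}$ tends to zero at infinity.
* At each vertex, $z^{[n]}$ vanishes for all large $n$.
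* For $m,n\ge0$ and either colour $c$, we have $(1_cDz^{[-n-1]},z^{[m]})=2\pi\delta_{mn}$. This is their residue formula, rewritten by Stokes' formula.

The coupling function satisfies $C(0,y)=\frac1{2\pi}(y^{-1}\pm\bar y^{-1})+O(|y|^{-2})$ for black $y$, with sign $(-1)^{\operatorname{Im}y}$ [K]. So we may take $e^{c+}=\kappa1_c$ with $\kappa=1/(i\sqrt{2\pi})$.

Encode $u\in E$ by its symbol $\sum_xu(x)X^{\operatorname{Re}x}Y^{\operatorname{Im}x}$. Then
$$V=\mathbb C[X^{\pm1},Y^{\pm1}]\big/\big(X-X^{-1}+i(Y-Y^{-1})\big),$$
and $-\partial$ acts on $V$ as multiplication by $\tau=(X-X^{-1})/2$. Put $X_0=(X+X^{-1})/2$ and $Y_0=(Y+Y^{-1})/2$. In $V$,
$$X^{\pm1}=X_0\pm\tau,\qquad Y^{\pm1}=Y_0\pm i\tau,\qquad X_0^2=1+\tau^2,\qquad Y_0^2=1-\tau^2 .$$
Hence $V$ is spanned by
$$\frac{\tau^n}{n!}\,\frac{1\pm X_0Y_0}2,\qquad\frac{\tau^n}{n!}\,\frac{X_0\pm Y_0}2\qquad(n\ge0). \tag{14}$$
For each $n$ and each sign, (14) contains one element of each colour.

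Up to a constant, pairing with $e^{c\pm}_t$ evaluates a symbol of colour $c$ at a point where $\tau=t+O(t^2)$, $X_0=1+O(t^2)$ and $Y_0=\pm1+O(t^2)$. So constant multiples $u^{c\pm}_n$ of the elements (14) satisfy (6). They are therefore independent, and form a basis as in Lemma 3.

The symbol of $\rho$ is $(1+X_0)(1+Y_0)/2$. Thus we may take
$$u^{c+}_n=(2\pi\kappa)^{-1}1_cDz^{[-n-1]} .$$

Now replace $u^{c-}_n$ by $u^{c-}_n-\sum_{m\ge0}(u^{c-}_n,\kappa z^{[m]})\,u^{c+}_m$. The sum is finite. Its terms with $m\le n$ vanish, because $\partial^nz^{[m]}$ is then constant, while $1-X_0Y_0$ and $X_0-Y_0$ are symbols of functions of total mass zero. So the new family is still a basis satisfying (6).

For this basis, the residue formula gives $p^{c+}_m=\kappa1_cz^{[m]}$. Also $z^{[-n-1]}=C(Dz^{[-n-1]},\cdot)$. Indeed, the difference is killed by $D$, so it is harmonic on each coset of $2\mathbb Z^2$, and it tends to zero at infinity.

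Since $(2\pi\kappa)^{-1}=-\kappa$, definition (11) becomes
$$f^{\circ+}_n=\frac i{\sqrt{2\pi}}1_\bullet z^{[n]},\qquad f^{\bullet+}_n=\frac i{\sqrt{2\pi}}1_\circ z^{[n]}\qquad(n\in\mathbb Z).$$

**The operators.** The contour integral of [A] around $S$ is $iQ_S$. Its modes $\chi^-_n$ and $\chi^+_n$ integrate $1_\bullet z^{[n]}/\sqrt{2\pi}$ against $\phi$ and $\partial\phi$ respectively. So $\chi_n^-=\eta_n$.

Replacing $\phi$ by $\phi(\cdot+e)$ in $Q_S(f)$ gives $Q_{S+e}(f(\cdot-e))$. Hence
$$\chi^+_n=\Psi[-\partial f^{\circ+}_n]=-n\xi_n .$$
Therefore $\mathbf L_n=\sum_k:\!\chi^+_{n-k}\chi^-_k\!:$ is (1) with $\nu=1$. This proves (a).

### Part (b)

By (1), $\mathbf L_{-2}1=u^{\bullet+}_1u^{\circ+}_0$. By (14), this is a nonzero multiple of the class of $F=N^{-1}(\phi(v)\phi(u))$, where
$$u=1_\circ\rho,\qquad v=u(\cdot-1)-u(\cdot+1).$$
We construct everywhere regular covariances $C_t$ such that the expectation of $F$ depends on $t$, while that of every observable does not. Null fields have expectation zero under each $C_t$, so this will prove (b).

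Put $\ell(x)=\operatorname{Re}x+\operatorname{Im}x$. On the diagonal $\ell=j$, the expression
$$Df(x)=f(x+1)+if(x+i)-f(x-1)-if(x-i)$$
involves only the diagonals $j\pm1$. Given $Df$ on diagonal $j$ and $f$ on one of these two, we can solve for $f$ on the other by a first-order recursion, with one value free. Proceeding diagonal by diagonal, we obtain:

* a black function $g_0$ supported in $\ell\le-1$, with $Dg_0=1_{\{0\}}$;
* a white function $g$ supported in $\ell\ge2$, with $Dg=0$ and $g(1+i)=1$;
* a black function $h$ supported in $\ell\le-3$, with $Dh=0$ and $h(-2-i)=1$.

Set
$$C_t(w,b)=g_0(b-w)+t\,g(w)h(b).$$
Extend it antisymmetrically, and by zero on pairs of equal colour. It is regular everywhere.

We have $(u,g)=\frac18$ and $(v,h)=-\frac18$. So $\langle F\rangle_{C_t}=(C_t-C)(v,u)$ depends on $t$.

Now consider a product of indicators of distinct edges $w_jb_j$. Its expectation is a constant times $\det[C_t(w_i,b_j)]$. Call a vertex *low* if $\ell\le0$, and *high* otherwise. Then:

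* $C_t(w,b)=0$ if $w$ is low and $b$ is high;
* $C_t(w,b)$ can depend on $t$ only if $w$ is high and $b$ is low;
* every neighbour of a low black vertex is low, so the matrix has at least as many low rows as low columns.

In a nonzero term of the determinant, the low rows therefore use up all the low columns. No entry that depends on $t$ occurs. So the expectation of every observable is independent of $t$. ∎
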